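# Conservation laws with prescribed eigencurves: a short proof of the Jenssen–Kogan classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jenssen and Kogan determined all systems $u_t+f(u)_x=0$ with a prescribed frame of eigenvectors, when the frame is rich or when there are three equations. The known proofs verify compatibility conditions by curvature identities and then apply integrability theorems for overdetermined systems. We give a direct proof. An explicit line-integral operator, invertible by a Neumann series, carries the problem for a rich frame to the problem for a constant frame, where the answer is evident. The case originally treated with the Cartan–Kähler theorem follows by a change of basis. The argument works for $C^1$ rich frames and gives eigenvalues as smooth as the frame and the data.

## 1. The problem and the classification

Let $R_1,\dots,R_n$, $n\ge2$, be a $C^1$ frame near $\bar u\in\mathbb R^n$. Let $R$ be the matrix with these columns, and let $L^i$ be the rows of $L=R^{-1}$. Write $r_j$ for differentiation along $R_j$, and put
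$$\ell^i=L^i\,du,\qquad \Gamma^i_{jk}=L^i\,r_j(R_k).$$
There is no summation convention. Note that
$$(dL^i)R_k=-\sum_j\Gamma^i_{jk}\,\ell^j,\qquad [r_j,r_k]=\sum_i(\Gamma^i_{jk}-\Gamma^i_{kj})\,r_i. \tag{1}$$

A **solution** is a germ at $\bar u$ of a $C^1$ map $\lambda=(\lambda^1,\dots,\lambda^n)$ such that $R\operatorname{diag}(\lambda)L$ is the Jacobian matrix of some flux $f(u)$. Equivalently, the $\mathbb R^n$-valued form $\omega=\sum_k\lambda^kR_k\ell^k$ is closed. Differentiating $L^i\omega=\lambda^iL^i\,du$ and using (1) gives
$$L^i\,d\omega=d\lambda^i\wedge\ell^i+\sum_{j,k}\Gamma^i_{jk}(\lambda^k-\lambda^i)\,\ell^j\wedge\ell^k .$$
So $\lambda$ is a solution if and only if it satisfies the following system, which appears in [T, S, JK]:
$$r_j\lambda^i=\Gamma^i_{ij}(\lambda^j-\lambda^i)\qquad(i\ne j), \tag{2}$$
$$\Gamma^i_{jk}(\lambda^k-\lambda^i)=\Gamma^i_{kj}(\lambda^j-\lambda^i)\qquad(i,j,k\text{ distinct}). \tag{3}$$
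If all the $\lambda^i$ are equal, then (2) makes them constant. These solutions are called **trivial**.

### Rich frames

A frame is **rich** if, after rescaling, it is a coordinate frame: $R_i=\partial u/\partial w^i$. The coordinates $w^i$ are the Riemann invariants, and we take $w(\bar u)=0$. As in [JK], a rich frame is assumed to be scaled in this way. Then $r_i=\partial_i:=\partial/\partial w^i$, $\ell^i=dw^i$ and $\Gamma^i_{jk}=\Gamma^i_{kj}$.

Call an equivalence relation $\sim$ on $\{1,\dots,n\}$ **admissible** if the following hold near $\bar u$ for all distinct $i,j,k$:

* **(A1)** $\Gamma^i_{jk}\equiv0$ whenever $j\not\sim k$;
* **(A2)** $\Gamma^i_{ij}\equiv\Gamma^k_{kj}$ whenever $i\sim k\not\sim j$.

Say that $\lambda$ **respects** $\sim$ if $\lambda^i=\lambda^j$ whenever $i\sim j$.

The case distinctions in [JK] tacitly treat each coefficient either as identically zero or as something that can be cancelled. We make this convention explicit, in a weak form.

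* **(N)** On some neighbourhood of $\bar u$, each of the functions $\Gamma^i_{jk}$ and $\Gamma^i_{ij}-\Gamma^k_{kj}$ ($i,j,k$ distinct) is either identically zero or nonzero on a dense set.

Condition (N) holds for every analytic frame. For every $C^1$ frame it holds at an open dense set of base points. Section 6 shows that it cannot simply be omitted from part (iii) below.

**Theorem 1** (cf. [JK, Theorems 4.2 and 4.3]). *Consider a rich $C^1$ frame.*

**(i)** *Let $\sim$ be admissible. Prescribe a $C^1$ function $\varphi_i$ of one variable for each singleton class $\{i\}$, and a constant $c_B$ for each class $B$ with $|B|\ge2$. There is exactly one solution that respects $\sim$ and satisfies, in the coordinates $w$,*
$$\lambda^i(te_i)=\varphi_i(t)\quad(\{i\}\text{ a class}),\qquad \lambda^i(0)=c_B\quad(i\in B,\ |B|\ge2).$$
*It satisfies $\partial_j\lambda^i=0$ for all $i,j\in B$ when $|B|\ge2$. If the frame and the data are $C^s$ ($1\le s\le\infty$) or analytic, so is $\lambda$.*

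**(ii)** *If $\Gamma^i_{jk}\equiv0$ for all distinct $i,j,k$, then equality is admissible. Hence the solutions are parametrized by $n$ arbitrary functions of one variable.*

**(iii)** *Assume (N). The relation "$\lambda^i=\lambda^j$ for every solution" is the finest admissible relation. Hence (i), applied to it, describes all solutions: they depend on one function for each singleton class and one constant for each larger class. A larger class exists if and only if some $\Gamma^i_{jk}$ with distinct indices is not identically zero.*

In (iii), data with different values at $0$ on different classes give a solution whose eigenvalue multiplicities are exactly the sizes of the classes. No solution separates the eigenvalues further.

### Three equations

For $n=3$, the linear system (3) has rank at most $2$, since $(1,1,1)$ solves it. We keep the case labels of [JK].

**Theorem 2** (cf. [JK, Section 3, Theorems 3.2 and 3.4]). *Consider a $C^2$ frame on $\mathbb R^3$ for which (3) has constant rank $\rho$ near $\bar u$.*

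**I.** *If $\rho=0$, the frame is rich, and the solutions depend on three functions of one variable.*

**IIa.** *Suppose that $\rho=1$ and that the single relation has three nonzero coefficients. Put $a=\lambda^3$ and $b=\lambda^2-\lambda^3$. After elimination of $\lambda^1$, the system becomes*
$$da=b\,\alpha,\qquad db=b\,\beta, \tag{4}$$
*where the $1$-forms $\alpha,\beta$ are determined by the frame. If*
$$d\beta=0,\qquad d\alpha+\beta\wedge\alpha=0 \tag{5}$$
*near $\bar u$, the solutions depend on two constants. Otherwise all solutions are trivial.*

**IIb.** *Suppose that $\rho=1$ and that the relation involves only two eigenvalues, labelled so that it reads $\lambda^2=\lambda^3$. If $\Gamma^2_{21}\ne\Gamma^3_{31}$ on a dense set, all solutions are trivial. If $\Gamma^2_{21}\equiv\Gamma^3_{31}$, the solutions depend on one function and one constant. These are the restriction of $\lambda^1$ to the integral curve of $R_1$ through $\bar u$, and the value $\lambda^2(\bar u)$. Smooth or analytic frames and data give smooth or analytic solutions.*

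**III.** *If $\rho=2$, all solutions are trivial.*

*In each of IIa and IIb, both alternatives occur.*

If the frame is only $C^2$, then $\alpha$ and $\beta$ are continuous, and (5) is understood in the sense of distributions.

## 2. Earlier proofs, and what is new

The classification is due to Jenssen and Kogan [JK]. For smooth frames, Theorem 1(ii) has classical antecedents in Darboux's work on conjugate and orthogonal coordinate systems [D] and in Tsarev's description of commuting flows [T].

The proof in [JK] first reduces the rich case by repeatedly merging unknowns. It then verifies the compatibility of the reduced system, case by case, from the curvature identities for the $\Gamma^i_{jk}$. Finally it applies Darboux's integrability theorem. Case IIb needs further curvature identities, an exterior differential system, Cartan's test and the Cartan–Kähler theorem.

Darboux proved his theorem only for two and three independent variables. Benfield, Jenssen and Kogan proved it in general, first by induction [BJK1] and then more directly [BJK2]. The second proof solves a restricted system by Picard iteration along staircase paths. It then uses the compatibility conditions to show that the errors solve a homogeneous system of the same type. In [BJK3], which also treats partial frames, the same authors avoid Cartan–Kähler theory and analyticity. They use Darboux's theorem together with a generalized Frobenius theorem. To my knowledge, the simplest previous route to the classification combines the computations of [JK] with these improvements.

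The proof below differs in four ways.

1. **One linear isomorphism replaces both the compatibility computations and Darboux's theorem** (Proposition 4). It treats simple and multiple eigenvalues together, and uses no curvature identity.
2. **No merging procedure is needed.** The relation in Theorem 1(iii) is admissible directly from (2) and (3).
3. **Case IIb is a special case of Theorem 1**, after a change of basis in the double eigenspace.
4. **No derivatives are lost.** The rich theorems are stated in [JK] for $C^1$ frames, but their proofs differentiate the $\Gamma^i_{jk}$. Here $C^1$ suffices, and $C^s$ frames and data give $C^s$ eigenvalues.

Staircase paths are used in [BJK2], and Lemma 3 is the homotopy formula from the usual proof of the Poincaré lemma. The new step is to apply them to the flux, rather than to the system (2) for its eigenvalues. Our treatment of IIa is a compact form of the elimination in [JK].

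Theorem 1 uses only calculus and the Neumann series. Theorem 2 also uses the classical Frobenius theorem, solely to choose coordinates: *an involutive $C^s$ distribution of codimension $q$ is locally the kernel of the differential of a $C^s$ submersion to $\mathbb R^q$.* Here $1\le s\le\infty$, and the analytic version also holds.

## 3. Reduction to a constant frame

Fix a rich $C^1$ frame and an admissible relation $\sim$. In this section and the next, everything is a function of $w\in Q=[-\varepsilon,\varepsilon]^n$, and $D$ is the Jacobian with respect to $w$. Since $Du=R$, a map $f$ is a flux with eigenvalues $\lambda$ exactly when
$$L\,Df=\operatorname{diag}(\lambda).$$
Let $\mathcal D$ be the space of continuous matrix functions $\operatorname{diag}(\lambda)$ on $Q$ such that $\lambda$ respects $\sim$. It is closed in the supremum norm. We must find the maps $f$ with $L\,Df\in\mathcal D$.

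For each class $B$, fix an ordering of the $n$ coordinates in which **those of $B$ come first**. Join $0$ to $w$ by the staircase path that changes one coordinate at a time, in this order. For every $i\in B$, denote this path by $\gamma_i(w)$. Parametrize it as
$$t\mapsto H_tw,\qquad 0\le t\le n,$$
where $H_t$ is the diagonal matrix whose entries rise from $0$ to $1$ at unit speed, one after another. Thus $H_0=0$, $H_n=I$ and $|\dot H_tw|\le\varepsilon$. We suppress the dependence of $H_t$ on $B$.

**Lemma 3.** *Let $p,q\in C^1(Q)$ and $0\le t_0\le t_1\le n$. Let $J(w)$ be the integral of $p\,dq$ along the path $H_tw$, $t_0\le t\le t_1$. Then $J\in C^1(Q)$, and*
$$\partial_jJ(w)=\Big[(p\,dq)_{H_tw}(H_te_j)\Big]_{t=t_0}^{t=t_1}+\int_{t_0}^{t_1}(dp\wedge dq)_{H_tw}(H_te_j,\dot H_tw)\,dt. \tag{6}$$

*Proof.* Put $\hat p(t,w)=p(H_tw)$ and $\hat q(t,w)=q(H_tw)$. If $q$ is smooth, integrate in $t$ the identity
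$$\partial_j(\hat p\,\partial_t\hat q)=\partial_t(\hat p\,\partial_j\hat q)+\partial_j\hat p\,\partial_t\hat q-\partial_t\hat p\,\partial_j\hat q .$$
The corners of the path contribute nothing, because $\hat p\,\partial_j\hat q$ is continuous in $t$. For general $q$, approximate in $C^1(Q)$ by polynomials. Both $J$ and the right side of (6) converge uniformly. ∎

Let $X$ be the Banach space of maps $f\in C^1(Q,\mathbb R^n)$ with $f(0)=0$, normed by $\sup|Df|$. By Lemma 3, the formula
$$\boxed{\ (Sf)^i(w)=\int_{\gamma_i(w)}L^i\,df\ }$$
defines a linear operator $S:X\to X$.

**Proposition 4.** *For all small $\varepsilon$, the operator $S$ is an isomorphism, and*
$$L\,Df\in\mathcal D\iff D(Sf)\in\mathcal D .$$
*When these conditions hold, the $i$-th diagonal entries of $L\,Df$ and $D(Sf)$ agree on the $i$-th coordinate axis.*

*Proof.* For a continuous $n\times n$ matrix function $M$ on $Q$, define
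$$\Theta^i_M=dL^i\wedge(RM\,dw),\qquad (KM)^i_j(w)=\int_0^n(\Theta^i_M)_{H_tw}(H_te_j,\dot H_tw)\,dt,$$
where $H_t$ belongs to the class of $i$. Since $|\dot H_tw|\le\varepsilon$, the linear operator $K$ has norm $O(\varepsilon)$ in the supremum norm. If $M=L\,Df$, then $RM\,dw=df$, so Lemma 3 gives
$$D(Sf)=(I+K)(L\,Df). \tag{7}$$
Also $L-L(0)=O(\varepsilon)$ on $Q$. Hence $S$ differs from the isomorphism $f\mapsto L(0)f$ by an operator of norm $O(\varepsilon)$. For small $\varepsilon$, both $S$ and $I+K$ are therefore invertible by the Neumann series.

We claim that $K\mathcal D\subset\mathcal D$. Let $M=\operatorname{diag}(\lambda)\in\mathcal D$, and let $B$ be the class of $i$. By (1) and the symmetry of $\Gamma^i_{jk}$,
$$\Theta^i_M=\sum_{j<k}\Gamma^i_{jk}(\lambda^j-\lambda^k)\,dw^j\wedge dw^k .$$
A term with $i\notin\{j,k\}$ vanishes: if $j\sim k$ then $\lambda^j=\lambda^k$, and otherwise (A1) applies. Thus
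$$\Theta^i_M=\eta^i\wedge dw^i,\qquad \eta^i=\sum_{j\notin B}\Gamma^i_{ij}(\lambda^j-\lambda^i)\,dw^j .$$

For $t<|B|$, both $H_te_j$ and $\dot H_tw$ lie in $\operatorname{span}\{e_k:k\in B\}$, on which $\eta^i$ vanishes. For $t>|B|$, we have $dw^i(\dot H_tw)=0$ and $dw^i(H_te_j)=\delta^i_j$. In both ranges, the integrand defining $KM$ equals $-\delta^i_j\,\eta^i(\dot H_tw)$. Therefore
$$(KM)^i_j(w)=-\delta^i_j\int_{\gamma_i(w)}\eta^i. \tag{8}$$
So $KM$ is diagonal. The path $\gamma_i(w)$ depends only on the class of $i$, and by (A2) so does the form $\eta^i$. This proves the claim.

Both $I+K$ and $(I+K)^{-1}=\sum_{m\ge0}(-K)^m$ thus preserve $\mathcal D$, and the equivalence follows from (7). Finally, if $w$ lies on the $i$-th axis, so does $\gamma_i(w)$, and (8) vanishes. ∎

## 4. Proof of Theorem 1

### Existence and uniqueness in (i)

Let $g\in X$. The matrix $Dg$ is diagonal exactly when
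$$Dg=\Phi:=\operatorname{diag}\big(\varphi_1(w^1),\dots,\varphi_n(w^n)\big)$$
for some continuous functions $\varphi_i$. Each such $\Phi$ comes from exactly one $g\in X$. For $i\ne j$, the identity $\varphi_i(w^i)=\varphi_j(w^j)$ means that both sides are the same constant. So $Dg\in\mathcal D$ exactly when $\varphi_i\equiv c_B$ on each class $B$ with $|B|\ge2$, the remaining $\varphi_i$ being arbitrary.

By Proposition 4, there is therefore exactly one $f\in X$ with $L\,Df\in\mathcal D$ whose eigenvalues take the prescribed data, namely $f=S^{-1}g$. By (7), these eigenvalues are
$$\operatorname{diag}(\lambda)=\sum_{m\ge0}(-K)^m\Phi. \tag{9}$$
Since $\varepsilon$ can be taken arbitrarily small, uniqueness holds for germs.

### Regularity in (i)

So far $\lambda$ is continuous. Let the frame and the data be $C^s$, with $1\le s<\infty$. We show that (9) converges in $C^s$.

Identify $\operatorname{diag}(\mu)\in\mathcal D$ with $\mu$. Since $\Gamma^i_{ij}=L^i\partial_jR_i$, formula (8) reads
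$$(K\mu)^i(w)=-\sum_{j\not\sim i}\int_{\sigma_j}(\mu^j-\mu^i)L^i\,dR_i,$$
where $\sigma_j$ is the edge of $\gamma_i(w)$ in direction $e_j$. For $\mu\in C^s$, apply Lemma 3 with $p$ a component of $(\mu^j-\mu^i)L^i$ and $q$ the matching component of $R_i$. The resulting formula for the first derivatives of $K\mu$ contains at most first derivatives of $\mu$, $L$ and $R$. Derivatives of $\mu$ occur only in the integral term, multiplied by $\dot H_tw$. In particular, $K\mu\in C^s$.

Let $|\mu|_\nu$ be the largest supremum of a partial derivative of order $\nu$ of a component of $\mu$. Differentiating the formula further gives
$$|K\mu|_\nu\le C\varepsilon\,|\mu|_\nu+C_\nu\sum_{l<\nu}|\mu|_l\qquad(0\le\nu\le s).$$
The first term on the right arises when all further derivatives fall on $\mu$. Its constant $C$ is independent of $\nu$, because $H_t$ is diagonal with entries in $[0,1]$.

Take $C\varepsilon\le\frac12$. In the norm $\sum_{\nu\le s}\delta^\nu|\mu|_\nu$, where $0<\delta\le1$, the operator $K$ has norm at most $\frac12+\delta\sum_{\nu\le s}C_\nu$. This is less than $1$ for small $\delta$, so (9) converges in $C^s(Q)$. In particular, $\lambda$ is $C^1$ and is a solution.

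The choice of $\varepsilon$ does not depend on $s$, so the case $s=\infty$ follows. In the analytic case, (8) defines an operator of norm $O(\varepsilon)$ on bounded holomorphic maps $\mu$ on the polydisc $|w^i|<\varepsilon$, and (9) converges there.

Finally, let $i,j\in B$ with $|B|\ge2$, and choose $k\in B\setminus\{j\}$. By (2),
$$\partial_j\lambda^i=\partial_j\lambda^k=\Gamma^k_{kj}(\lambda^j-\lambda^k)=0 .$$
This proves (i).

### Parts (ii) and (iii)

For the relation of equality, (A2) is vacuous and (A1) is the hypothesis of (ii). This proves (ii).

For (iii), write $i\approx j$ if $\lambda^i=\lambda^j$ for every solution. Let $i,j,k$ be distinct, with $j\not\approx k$. Choose a solution for which the germ $\lambda^j-\lambda^k$ is not zero. By (3),
$$\Gamma^i_{jk}(\lambda^j-\lambda^k)=0 .$$
If also $i\approx k$, then $\partial_j\lambda^i=\partial_j\lambda^k$, and (2) gives
$$(\Gamma^i_{ij}-\Gamma^k_{kj})(\lambda^j-\lambda^k)=0 .$$
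In each equation, the first factor vanishes on a nonempty open subset of every neighbourhood of $\bar u$. By (N), it vanishes identically. So $\approx$ is admissible.

For any admissible $\sim$, part (i) supplies a solution taking different values at $\bar u$ on different classes. Hence $i\approx j$ implies $i\sim j$, and $\approx$ is the finest admissible relation. It is equality exactly when equality is admissible, that is, when all $\Gamma^i_{jk}$ with distinct indices vanish. ∎

## 5. Proof of Theorem 2

**Case III.** The relations (3) force $\lambda^1=\lambda^2=\lambda^3$, so every solution is trivial.

**Case I.** Here $\Gamma^i_{jk}=0$ for distinct $i,j,k$. By (1), each plane field $\ker\ell^i$ is involutive. It therefore equals $\ker dw^i$ for a $C^2$ function $w^i$. These functions are coordinates, and their coordinate frame is a $C^1$ rescaling of the given frame. Rescaling changes neither the solutions nor the vanishing of the $\Gamma^i_{jk}$ with distinct indices. Apply Theorem 1(ii).

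**Case IIb.** Every solution has $\lambda^2=\lambda^3$. Comparing the equations (2) for $r_1\lambda^2$ and $r_1\lambda^3$ gives
$$(\Gamma^2_{21}-\Gamma^3_{31})(\lambda^1-\lambda^2)=0 .$$
This proves the first alternative.

Now suppose that $\Gamma^2_{21}=\Gamma^3_{31}=:\theta$. Since $(1,0,0)$ satisfies (3),
$$\Gamma^1_{23}=\Gamma^1_{32},\qquad \Gamma^2_{31}=\Gamma^3_{21}=0 .$$
By the first identity, $E=\operatorname{span}(R_2,R_3)$ is involutive. By the others, the derivative of $R_1$ in any direction $Y\in E$ satisfies
$$\partial_YR_1\equiv\theta Y\pmod{R_1}. \tag{10}$$

Choose $C^2$ functions $w^1,w^2,w^3$, vanishing at $\bar u$, with
$$\ker dw^1=E,\qquad \ker dw^2\cap\ker dw^3=\mathbb RR_1 .$$
They are coordinates. Their coordinate frame is $C^1$, and consists of a multiple $\tilde R_1=hR_1$ and a basis $\tilde R_2,\tilde R_3$ of $E$. When $\lambda^2=\lambda^3$, the matrix $R\operatorname{diag}(\lambda)L$ depends on the frame only through the splitting $\mathbb RR_1\oplus E$. So the solutions for the given frame are exactly the solutions for the new, rich frame that satisfy $\lambda^2=\lambda^3$.

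By (10), $\partial_Y\tilde R_1\equiv h\theta Y\pmod{\tilde R_1}$ for $Y\in E$. Taking $Y=\tilde R_2$ and $Y=\tilde R_3$ gives
$$\tilde\Gamma^3_{21}=\tilde\Gamma^2_{31}=0,\qquad \tilde\Gamma^2_{21}=\tilde\Gamma^3_{31}.$$
These are (A1) and (A2) for the classes $\{1\}$ and $\{2,3\}$. The $w^1$-axis is the integral curve of $R_1$ through $\bar u$, so Theorem 1(i) gives the stated parametrization. If the frame is smooth or analytic, the coordinates can be chosen likewise, and the regularity statement follows.

**Case IIa.** Write the relation as $\sum_i\kappa_i\lambda^i=0$, with nonzero $C^1$ coefficients of sum $0$. Its solutions are
$$\lambda^i=a+b\,m^i,\qquad m=(-\kappa_2/\kappa_1,\ 1,\ 0),$$
and the three entries of $m$ are distinct. Equation (2) becomes
$$r_ja+m^i\,r_jb=b\,\big[\Gamma^i_{ij}(m^j-m^i)-r_jm^i\big]\qquad(i\ne j). \tag{11}$$
For each $j$, these are two independent linear equations for $r_ja$ and $r_jb$. Solving them gives (4).

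Along rays from $\bar u$, (4) is a linear ODE. So a solution is determined by $a(\bar u)$ and $b(\bar u)$, and it is trivial if $b(\bar u)=0$. If $b(\bar u)\ne0$, then
$$\beta=d\log|b|,\qquad 0=d(b\alpha)=b\,(d\alpha+\beta\wedge\alpha),$$
so (5) holds.

Conversely, assume (5). By the Poincaré lemma, $\beta=d\psi$ for some $\psi$. Then $e^\psi\alpha$ is closed, so $e^\psi\alpha=d\chi$ for some $\chi$. (A continuous closed form has a $C^1$ primitive, by mollification.) The solutions are
$$b=C_1e^\psi,\qquad a=C_1\chi+C_2,\qquad C_1,C_2\in\mathbb R .$$

**All alternatives occur.** Work near the origin in coordinates $u=(x,y,z)$, and let $c\in\{0,1\}$.

For IIa, take
$$R_1=(1,0,2y+cxy^2),\qquad R_2=(0,1,x),\qquad R_3=(0,0,1).$$
The only nonzero $\Gamma^i_{jk}$ with $j\ne k$ are $\Gamma^3_{12}=1$ and $\Gamma^3_{21}=2+2cxy$. The relation is $\lambda^2-\lambda^3=(2+2cxy)(\lambda^1-\lambda^3)$, and (11) gives
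$$\alpha=0,\qquad \beta=\frac{cx\,dy}{1+cxy},\qquad d\beta=\frac{c\,dx\wedge dy}{(1+cxy)^2}.$$
So (5) holds for $c=0$ and fails for $c=1$.

For IIb, take
$$R_1=(1,c(y-xz),0),\qquad R_2=(0,1,0),\qquad R_3=(0,x,1).$$
Here $\Gamma^2_{13}=1$, $\Gamma^2_{21}=c$, and all other $\Gamma^i_{jk}$ with $j\ne k$ vanish. The relation is $\lambda^2=\lambda^3$, and $\Gamma^2_{21}-\Gamma^3_{31}=c$. ∎

## 6. Why a condition like (N) is needed

Let $u=(w^1,w^2,w^3+F(w^1,w^2))$, where $F$ is smooth and $\partial_1\partial_2F\ne0$ exactly when $w^1>0$ and $w^2>0$. For the coordinate frame, (2) says that $\lambda^i=\varphi_i(w^i)$. Equation (3) says that $\varphi_1$ and $\varphi_2$ equal a common constant on the positive half-line, and it imposes no condition on the negative half-line.

Thus $\Gamma^3_{12}$ is not identically zero near the origin, yet $\lambda^1=\lambda^2$ is not forced there. Any correct reading of the constrained rich theorem must therefore include a convention such as (N). Parts (i) and (ii) of Theorem 1 do not use it.
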